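\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\D}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\thick}{thick}

\title[Intersection complexes as Chow motives in arbitrary dimension]
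{Intersection complexes as Chow motives in arbitrary dimension:
actions of low complexity and non-degenerate complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rastogi and Vaish proved that every threefold in characteristic zero has a
motivic intersection complex in the strong sense of Wildeshaus. We replace
their bound on the dimension by a bound on the complexity of a group action.
The theorem then holds for every variety which, \'etale locally, carries an
action of a reductive group of complexity at most two, or a torus action of
complexity three with non-constant local invariants. Threefolds are the case
of the trivial torus. By a Fourier transform we deduce that the intersection
complex of every Newton non-degenerate complete intersection, of any
dimension, lifts to a Chow motive. Allowing all actions of complexity three,
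or all hypersurfaces, would prove the Lefschetz standard conjecture for
threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a variety over a field $k$ of characteristic zero. By the
decomposition theorem \cite{BBD}, its intersection complex $IC_X$ is a direct
factor of the direct image of the constant sheaf under any resolution. Corti
and Hanamura \cite{CH} predicted that this factor is cut out by an algebraic
cycle, and Wildeshaus \cite{W1} described the expected object intrinsically.
A \emph{motivic intersection complex} is a Chow motive $E$ over $X$ such
that, for a dense regular open subset $U$, one has $E|_U\cong 1_U$ and the
restriction $\End(E)\to\End(1_U)$ is bijective. Such an extension of $1_U$ is
unique up to unique isomorphism. If one only asks that the kernel of the
restriction consist of nilpotent elements, one obtains the \emph{weak} notion
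of \cite{W2}, which still determines $E$ up to isomorphism.

Rastogi and Vaish \cite{RV} showed that every threefold has a motivic
intersection complex. The purpose of this article is to extend their theorem
to varieties of arbitrary dimension, whose resolutions may have fibres of
arbitrary dimension and need not be of abelian type.

\subsection{}
The \emph{complexity} of an action of a connected reductive group $G$ on a
variety over $\bar k$ is the codimension of a general orbit of a Borel
subgroup. For the trivial group it is the dimension. We say that the action
has \emph{low complexity} if
\begin{enumerate}[(a)]
\item its complexity is at most $2$, or
\item $G$ is a torus, the complexity is $3$, and at every point some
non-constant invariant rational function is regular.
\end{enumerate}

\begin{theorem}\label{thmA}\textup{(see \S\ref{ss:proofA})}
Let $X$ be a variety of any dimension over $k$. Assume that there is an
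\'etale surjection $X'\to X_{\bar k}$ such that each irreducible component of
$X'$ carries an action of low complexity. Then there is a motive
$IM_X\in DM(X)$ with the following properties.
\begin{enumerate}[(i)]
\item $IM_X$ has weight $0$, that is, it is a Chow motive.
\item For every dense regular open $U\subset X$ one has $IM_X|_U\cong 1_U$,
and $\End(IM_X)\to\End(1_U)$ is an isomorphism.
\item $IM_X$ realizes to $IC_X$, is self-dual, and is a direct factor of
$\pi_*1_Y$ for every resolution $\pi:Y\to X$.
\end{enumerate}
\end{theorem}

The trivial action on a threefold satisfies (b). So the existence theorem of
\cite{RV} is a special case, and by uniqueness $IM_X$ is then the motive
$EM_X^F$ studied there. No assumption is made on the singularities. For
example, the theorem applies to
$\Spec\bigoplus_{n\in\mathbb N^r}H^0(S,\cL_1^{n_1}\otimes\dots\otimes\cL_r^{n_r})$
for any projective surface $S$ and any semiample line bundles $\cL_i$. It also
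applies to every equivariant embedding of a homogeneous space of complexity
at most two.

\subsection{}\label{ss:setup}
Our second result concerns varieties with no symmetry at all. Let $W$ be a
geometrically integral variety. For $1\le i\le r$ let $V_i\ne0$ be a
finite-dimensional space of sections of a line bundle $\cL_i$ on $W$, with
base ideal $\mathfrak a_i\subset\mathcal O_W$. Put $V=\bigoplus V_i$, viewed
as an affine space.

Fix a resolution $\rho:\widetilde W\to W$ making all the $\mathfrak a_i$
invertible. We ask that $\rho$ be an isomorphism over a dense open $W^\circ$
disjoint from the base loci, and that
$D=\widetilde W\smallsetminus W^\circ$ be a simple normal crossing divisor.
Write $D_J$ for the intersections of components of $D$, including
$D_\emptyset=\widetilde W$. The space $V_i$ generates the line bundle
$\widetilde{\cL}_i=\mathfrak a_i\cdot\rho^*\cL_i$. A point $s\in V(\Omega)$
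with values in a field $\Omega$ is \emph{non-degenerate} if the section $s$ of
$\bigoplus\widetilde{\cL}_i$ cuts out on each $D_{J,\Omega}$ a smooth,
possibly empty, subscheme of codimension $r$. By Bertini's theorem a general
$s$ is non-degenerate.

Let $\cX\subset W\times V$ be the closure of
$\{(w,s)\mid w\in W^\circ,\ s(w)=0\}$, and let $X_s$ be its reduced fibre over
$s$. For non-degenerate $s$, this is the closure in $W_\Omega$ of the complete
intersection $\{s=0\}\cap W^\circ_\Omega$.

\begin{theorem}\label{thmB}\textup{(see \S\ref{ss:proofB})}
Assume that there is an \'etale surjection $W'\to W_{\bar k}$ such that each
irreducible component of $W'$ carries an action of low complexity preserving
the ideals generated by the $\mathfrak a_i$. Then $\cX$ has a motivic
intersection complex, and it realizes to $IC_{\cX}$. Let $s$ be
non-degenerate with $X_s\neq\emptyset$, and let $E_s$ be the pullback of this
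motive to $X_s$.
\begin{enumerate}[(i)]
\item $E_s$ is a Chow motive, equal to the unit over $W^\circ$, and it
realizes to $IC_{X_s}$.
\item If $s$ is the generic point of $V$, then $E_s$ is a motivic
intersection complex.
\item If $s$ lies over the generic point of $V$, then $E_s$ is a motivic
intersection complex in the weak sense.
\end{enumerate}
\end{theorem}

The main example is the one where $W$ is $\A^n$, $\PP^n$ or another
quasi-projective toric variety, and the $V_i$ are spanned by monomials. For a
toric $\rho$, every system of polynomials which is non-degenerate for its
Newton polyhedra \cite{Kh} is non-degenerate in the above sense. So \emph{the
intersection complex of every Newton non-degenerate complete intersection
lifts to a Chow motive}. Shrinking $W$ gives the same statement for germs.
When $W$ is proper, the direct image of $E_s$ is a Chow motive over $\Omega$
whose cohomology is $IH^*(X_s)$. Part (iii) covers the very general member
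over $\mathbb C$.

\subsection{}
We do not obtain the motivic intersection complex of an arbitrary variety.
Proposition \ref{sharp} shows what stands in the way: already for cones over
hypersurfaces in $\PP^4$, lifting $IC_X$ would prove the Lefschetz standard
conjecture for all complex threefolds. These cones are hypersurfaces, and they
carry torus actions of complexity three. Hence neither the last condition in
(b) nor the non-degeneracy of the equations can be dropped without settling
that case of the conjecture. Note also that for a special non-degenerate $s$
we prove nothing about $\End(E_s)$.

\subsection{}
Here is the idea of the proofs. Suppose that $IC$ has been split off from a
Chow motive $M$ away from a point $x$ of codimension $c$. To continue across
$x$ one has to lift an idempotent modulo the image of $\Hom(x^*M,x^!M)$.
Suppose that the stalk $x^*M$ is built from twisted motives of curves and
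surfaces, and that the $h^2$ of a surface occurs only in degrees $<c$. Then
everything in this image factors through motives of curves, and the idempotent
lifts (Proposition \ref{criterion}).

A resolution of $X$ does not satisfy this bound in general. We therefore
resolve in two steps, $Y\to\Gamma\to X$, where $\Gamma$ is the graph of the
rational quotient map. The fibres of $Y\to\Gamma$ are large, but their motives
come from curves, so $IM_\Gamma$ exists. The support conditions on
$IM_\Gamma$ then give exactly the required bound for its direct image on $X$.
If there is a dense orbit the quotient is a point. In that case we show
instead that the surfaces which occur at the fixed points are rational.

For Theorem \ref{thmB}, the variety $\cX$ is Fourier dual to the spectrum of
the Rees algebra of the base ideals, and Theorem \ref{thmA} applies to the
latter.

\subsection*{Relationship with known work}
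\begin{itemize}
\item For threefolds, de Cataldo and Migliorini \cite{dCM2} constructed
homological projectors by means of the intersection forms $x^!\to x^*$, which
we also use. M\"uller-Stach and Saito \cite{MS} obtained Chow projectors in
the complex quasi-projective case. The theorem we extend is that of \cite{RV}.
The use of S.~Morel's truncations on twisted motives of surfaces is due to
Vaish (see \cite{Va} and \cite[\S3.1]{RV}). From \cite{RV} we take the idea of
treating the part coming from curves by conservativity, and the rest by
geometry.
\item In higher dimension there are constructions for semismall resolutions
\cite{dCM1}, for fibres of abelian type \cite{W2,Va}, and for Tate
stratifications or Tate fibres \cite{RS,CDN}. Actions of complexity at most
one are close to the setting of \cite{W2}. In complexity two the stalks
contain the $h^2$ of arbitrary surfaces, and in Theorem \ref{thmB} they
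contain the primitive motives of hypersurfaces of any dimension. These motives
are not known to be finite-dimensional.
\item For tori, the map $\Gamma\to X$ is essentially the contraction of
Altmann and Hausen \cite{AH}. In complexity one its decomposition theorem is
studied in \cite{AL}.
\item The Fourier transform that we use is the one for exponential motives
\cite{CvS,Vir}. The resulting isomorphism of convolution algebras is known in
Borel--Moore homology; see \cite{MR}. We prove the little that we need.
\end{itemize}

\subsection*{Outline}
Section 2 collects facts on motives. Section 3 contains the geometry of
actions of low complexity. Section 4 proves Theorem \ref{thmA}. Section 5
proves Theorem \ref{thmB} and Proposition \ref{sharp}.

\subsection*{Notation}
All fields have characteristic zero. Schemes are separated and of finite type
over the base field, and varieties are integral. We put $M\tw n=M(n)[2n]$. For
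$f:Z\to\Spec K$ we write $h(Z)=f_*1_Z$ and $h_c(Z)=f_!1_Z$. The thick
subcategory generated by a family of objects is denoted by $\thick(-)$, and
the codimension of a point $x$ by $c(x)$.

\section{Preliminaries}

\subsection{Motivic sheaves}
Let $DM(X)$ be the category of constructible Beilinson motives with rational
coefficients \cite{CD1}. Besides the six operations we use the following
facts.

\begin{enumerate}[(M1)]
\item $DM(X)$ has a bounded weight structure \cite{He,Bo2}. Its heart
$CHM(X)$ consists of the direct factors of finite sums of motives
$f_*1_Y\tw n$, with $f$ proper and $Y$ smooth. There is no non-zero map from
an object of weights $\le0$ to one of weights $\ge1$. The functors $f^*,f_!$
preserve weights $\le0$, and $f_*,f^!$ preserve weights $\ge0$. The thick
subcategory generated by a family of Chow motives inherits the weight
structure, and its heart consists of the direct factors of finite sums of
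members of the family \cite[4.3.2, 5.2.2]{Bo1}.

\item Let $i:Z\to X$ be a closed immersion with open complement $j$. For
$M,N\in CHM(X)$, localization and (M1) give an exact sequence
\[
\Hom(i^*M,i^!N)\to\Hom(M,N)\to\Hom(j^*M,j^*N)\to0 .
\]

\item (Continuity.) Objects and morphisms over the generic point of a variety
spread out to a dense open subset, uniquely up to shrinking. Likewise, objects
and morphisms defined over a field descend to a finitely generated subfield.
For a point $x\in X$ with closure $i:Z\to X$, we write $x^*M$ and $x^!M$ for
the restrictions of $i^*M$ and $i^!M$ to $\Spec k(x)$.

\item For $X$ of pure dimension $d$ put $M^\dagger=\mathbb D_X(M)\tw{-d}$,
where $\mathbb D_X$ is Verdier duality. This functor preserves $CHM(X)$ and
fixes $1_X$ when $X$ is smooth. It commutes with smooth pullback and with
proper birational direct image, and
$x^!M\cong(x^*M^\dagger)^\vee\tw{-c(x)}$. We call $M$ \emph{self-dual} if
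$M\cong M^\dagger$.

\item The $\infty$-categories of (not necessarily constructible) motives form
an \'etale sheaf \cite[Theorem A]{RS}. If $q$ is finite, \'etale and
surjective, then $M$ is a direct factor of $q_*q^*M$.
\end{enumerate}

\subsection{Realizations}
Let $R:DM(X)\to D^b_c(X_{\bar k},\Q_\ell)$ be the $\ell$-adic realization. It
commutes with the six operations \cite[7.2.24]{CD2}. We normalize $IC_X$ to be
$\Q_\ell$, in degree $0$, on the smooth locus. Its stalk at a point $x$ with
$c(x)>0$ then lies in degrees $<c(x)$.

For $N\in DM(K)$, with $K$ a field, $H^n(N)$ denotes the cohomology of the
realization. Every argument below involves only finitely many objects and
morphisms. We may therefore descend them to a finitely generated field and
speak of Frobenius weights. If $N$ has weights $\le a$ (resp.\ $\ge a$), then
$H^n(N)$ has Frobenius weights $\le n+a$ (resp.\ $\ge n+a$).

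\begin{lemma}\label{pure}
Let $A_0\to A\xrightarrow{\lambda}N\to N_0$ be morphisms in $DM(K)$. Assume
that $A$ has weights $\ge0$ and $N$ has weights $\le0$, that the cone of
$A_0\to A$ has weights $\ge1$, and that the fibre of $N\to N_0$ has weights
$\le-1$. If the composite vanishes on cohomology, so does $\lambda$.
\end{lemma}

\begin{proof}
The image of $H^n(\lambda)$ is pure of weight $n$. Hence it equals the image
of $H^n(A_0)$, and it injects into $H^n(N_0)$.
\end{proof}

\begin{lemma}\label{nosupport}
Let $X$ be reduced and equidimensional, $E\in CHM(X)$, and $U$ a dense open
subset with $R(E)|_U\cong IC_U$. Let $x$ be a generic point of
$X\smallsetminus U$. If the canonical map $x^!E\to x^*E$ vanishes on
cohomology, then $R(E)$ is the intersection complex on an open set containing
$U$ and $x$.
\end{lemma}

\begin{proof}
By the decomposition theorem $R(E)\cong IC_X\oplus i_*\mathcal K$, where $i$
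is the inclusion of $X\smallsetminus U$. On the second summand the map
$i^!\to i^*$ is the identity of $\mathcal K$. So $\mathcal K$ vanishes above
$x$, and hence above a neighbourhood of $x$.
\end{proof}

\subsection{Motives of curves and surfaces}\label{ss:elem}

\begin{definition}
Let $K$ be a field, $i\in\{0,1,2\}$ and $a\in\Z$. An \emph{elementary motive
of level $i$ and degree $i+2a$} is a motive $P_0\tw{-a}$, where $P_0$ is a
direct factor of $h(S)$ with $S$ smooth projective of pure dimension $i$, and
$H^n(P_0)=0$ for $n\ne i$. We write $\D_i=\D_i(K)$ for the thick subcategory
generated by the elementary motives of level $\le i$. Restricting their
degrees gives $\D_i^{<c}$, $\D_i^{\ge c}$ and $\D_i^{>c}$.
\end{definition}

The functor $P\mapsto P^\vee\tw{-c}$ preserves levels and sends degree $w$ to
degree $2c-w$. Pullback and direct image along a finite field extension
preserve both levels and degrees. By (M3) and (M5), membership in any of these
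categories can therefore be tested over $\bar K$.

By Murre's decomposition \cite{Mu,Sch}, the motive of a smooth projective
surface is a sum of elementary motives of level $\le1$ and of one elementary
motive of degree $2$. Resolution and localization then give, for a $K$-scheme
$Z$,
\begin{equation}\label{hc}
h_c(Z)\in\D_{\dim Z}\ \text{ if }\dim Z\le1,\qquad
h_c(Z)\in\thick(\D_1,\D_2^{<3})\ \text{ if }\dim Z=2 .
\end{equation}
The next lemma is a form of the orthogonality behind Vaish's truncations.

\begin{lemma}\label{orth}
Let $P,Q$ be elementary motives of levels $i,j$.
\begin{enumerate}[(i)]
\item If $\deg P<\deg Q$, then $\Hom(P,Q[m])=0$ for all $m\in\Z$.
\item Suppose that $\deg P=\deg Q$ and $(i,j)\ne(2,2)$. Let $f:P\to Q$ be such
that $bf$ has trace zero on $H^*(P)$ for all $b:Q\to P$. Then $H^*(f)=0$.
\item Every endomorphism of a finite sum of elementary motives of level
$\le1$ is algebraic over $\Q$.
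\end{enumerate}
\end{lemma}

\begin{proof}
Let $P,Q$ come from $S,S'$, and put $Y=S\times S'$. By duality,
$\Hom(P,Q[m])$ is the image of a projector $\varpi\in\End(h(Y))$ acting on the
motivic cohomology group $H^{2n+m}(Y,\Q(n))$, where
\[
2n=i+j+\deg P-\deg Q .
\]
Moreover $\varpi$ kills the $\ell$-adic cohomology of $Y$ outside degree
$i+j$.

(i) We may assume $K=\bar K$. Here $2n<i+j\le4$, so $n\le1$ and $\varpi$ kills
the cohomology in degrees $\le2n$. For $n<0$ the motivic cohomology vanishes.
For $n=0$ it reduces to $CH^0(Y)_\Q$, which injects into $H^0$. For $n=1$ it
is built from $CH^0(Y)_\Q\otimes K^\times$, $\Pic^0(Y)_\Q$ and $NS(Y)_\Q$. The
action of a correspondence on these three groups is determined by its action
on $H^0$, $H^1$ and $H^2$ respectively. Thus $\varpi$ acts nilpotently, and
being idempotent it acts by zero.

(ii) Here $n=(i+j)/2\le1$. By the Lefschetz trace formula, $f$ is a
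numerically trivial cycle of codimension $n$. In codimension $\le1$ such a
cycle is homologically trivial.

(iii) Suppose that $\deg P=\deg Q$ and $i,j\le1$. Then $n=i=j$, and the
argument in (i) embeds $\Hom(P,Q)$ in $CH^0(Y_{\bar K})_\Q$ or in
$NS(Y_{\bar K})_\Q$. Together with (i), this shows that the algebra in question
is block triangular with finite-dimensional diagonal blocks.
\end{proof}

\begin{lemma}\label{trunc}
Let $N\in DM(K)$ have weights $\le0$, and suppose that $H^n(N)=0$ for
$n\ge c$.
\begin{enumerate}[(i)]
\item If $N\in\thick(\D_1,\D_2^{<c})$, then $N\in\D_2^{<c}$.
\item If $N\in\D_i$ with $i\le1$, then $N\in\D_i^{<c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{orth}(i) there are no non-zero maps from $\D_2^{<c}$ to
$\D_1^{\ge c}$. So these two categories form a semi-orthogonal decomposition
of the thick subcategory they generate. In case (i) we get a triangle
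$N'\to N\to N''\to$ with $N'\in\D_2^{<c}$ and $N''\in\D_1^{\ge c}$.

The Frobenius weights of $H^*(N')$ and of $H^*(N)$ are $<c$, while those of
$H^*(N'')$ are $\ge c$. Hence $H^*(N'')=0$. Now $N''$ is of abelian type, and
the realization is conservative on such motives \cite[Theorem 4.3]{W3}. So
$N''=0$. For (ii), argue in the same way with $\D_i^{<c}$ and
$\D_i^{\ge c}$.
\end{proof}

\section{Geometry of actions of low complexity}

In this section $k$ is algebraically closed, and $G$ is a connected reductive
group with Borel subgroup $B$ and maximal torus $T\subset B$. For a variety
$Z$ with an action of $B$, let $\kappa(Z)$ be the codimension of a general
orbit. It equals $\operatorname{trdeg}k(Z)^B$, by Rosenlicht's theorem. We
often use Vinberg's theorem \cite{Vin}: if $Z$ is a $B$-stable subvariety of a
$G$-variety $X$, then $\kappa(Z)\le\kappa(X)$.

A \emph{projective $G$-variety} is a closed stable subvariety of $\PP(H)$ for
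some representation $H$. Every normal projective variety with a $G$-action is
of this form. We use the functorial resolution of singularities, which
commutes with smooth morphisms and is equivariant \cite[3.36, 3.9.1]{Ko}.

\subsection{Two lemmas on complexity}
The first lemma is standard in the theory of embeddings; compare \cite{Ti}.

\begin{lemma}\label{lift}
Let $Y$ be a projective $G$-variety and $Z\subset Y$ a closed $G$-stable
subvariety with $\kappa(Z)=\kappa(Y)$. Then restriction is an isomorphism
$(\mathcal O_{Y,Z})^B\to k(Z)^B$. In particular $k(Z)^B$ embeds in $k(Y)$, and
no non-zero $B$-invariant element of $\mathcal O_{Y,Z}$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Let $f\in k(Z)^B$. The denominators of $f$ form a non-zero $B$-stable ideal in
the homogeneous coordinate ring of $Z$, and this ideal contains a homogeneous
$B$-eigenvector. So $f$ is a ratio of two $B$-eigenvectors of the same degree
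and weight. By complete reducibility both lift to $B$-eigenvectors on $Y$.
Hence restriction is surjective. A non-zero kernel would lower the
transcendence degree.
\end{proof}

\begin{lemma}\label{fibres}
Let $g:Y\to\Gamma$ be a proper $B$-equivariant map, $y\in\Gamma(k)$ and
$i\in\{0,1\}$. Suppose that the fibre $Y_y$ lies in a closed $B$-stable subset
all of whose $B$-stable subvarieties have $\kappa\le i$. Then
$h(Y_y)\in\D_i$.
\end{lemma}

\begin{proof}
Let $B'$ be the identity component of the stabilizer of $y$, and let
$F\subset Y_y$ be a $B'$-stable subvariety. We have $\dim BF=\dim By+\dim F$,
and $\dim Bz=\dim By+\dim B'z$ for $z\in F$. So a general $B'$-orbit in $F$
has codimension $\le i$.

Since $B'$ is connected and solvable, $F$ has a stable dense open subset
isomorphic to $\A^a\times\Gm^b\times Q$, where $Q$ is the space of orbits
(Rosenlicht; see \cite{Po}). Here $\dim Q\le i$. We conclude by \eqref{hc} and
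Noetherian induction.
\end{proof}

\subsection{Resolving in two steps}

\begin{definition}\label{twostep}
A \emph{two-step resolution} of a variety $X$ is a pair of proper birational
morphisms of varieties $Y\xrightarrow{g}\Gamma\xrightarrow{\tau}X$, with $Y$
smooth, subject to the following condition. For a point $y\in\Gamma$ let
$\delta(y)$ be the transcendence degree of $k(y)$ over $k(\tau(y))$. Then for
all $y$
\[
\delta(y)\le2,\qquad h(Y_y)\in\D_1(k(y)),\qquad
h(Y_y)\in\D_0(k(y))\ \text{ if }\delta(y)=2 .
\]
\end{definition}

\begin{proposition}\label{nodense}
A projective $G$-variety $X$ with $\kappa(X)\le2$ and without a dense orbit
has a two-step resolution.
\end{proposition}

\begin{proof}
Let $S$ be a projective model of $k(X)^G$, so that $1\le\dim S\le2$. Let
$\Gamma\subset X\times S$ be the closure of the graph of
$X\dashrightarrow S$, and let $Y\to\Gamma$ be an equivariant projective
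resolution. Clearly $\delta(y)\le2$ for all $y\in\Gamma$.

Fix $y$, extend scalars to $\overline{k(y)}$, and let $s$ be the resulting
closed point of $S$. Each component of the fibre $Y_s$ is $G$-stable, and a
non-zero function pulled back from $S$ vanishes on it. By Lemma \ref{lift} it
has $\kappa\le1$. If $\delta(y)=2$, then $S$ is a surface and $Y_s$ is the
geometric generic fibre of $Y\to S$. Its components then have $\kappa=0$. In
both cases Vinberg's theorem and Lemma \ref{fibres} give the condition on
$h(Y_y)$.
\end{proof}

\begin{proposition}\label{torus}
Let $X$ be a normal variety with an action of a torus $T$ satisfying condition
\textup{(b)} of the introduction. Then $X$ has a two-step resolution.
\end{proposition}

\begin{proof}
Put $K=k(X)^T$, and let $\Lambda$ be the lattice of weights of the
$T$-eigenfunctions in $k(X)$. Choose eigenfunctions $\chi^u$, $u\in\Lambda$,
depending multiplicatively on $u$. This embeds the group algebra $K[\Lambda]$
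in $k(X)$. By \cite{Su}, $X$ is covered by finitely many stable affine open
sets. The ring of each of them is generated by finitely many functions
$f_j\chi^{u_j}$ with $f_j\in K^\times$.

Choose a smooth projective model $S$ of $K$ and a simple normal crossing
divisor $\Delta\subset S$ containing the zeros and poles of all the $f_j$. Let
$\Gamma\subset X\times S$ be the closure of the graph of
$X\dashrightarrow S$. If a non-constant $f\in K$ is regular at $x\in X(k)$,
then $\Gamma_x$ lies in the locus of $S$ where $f$ is undefined or equal to
$f(x)$. Since $\dim S=3$, all fibres of $\Gamma\to X$ have dimension $\le2$.

Cover $S$ by affine open sets $\Spec A$ on which the components of $\Delta$
have equations $z_1,\dots,z_p$ defining a smooth map to $\A^p$. On such a set
$f_j$ is a unit times a Laurent monomial $z^{a_j}$. The corresponding chart of
$\Gamma$ is the spectrum of the subring $A[z^{a_j}\chi^{u_j}]$ of
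$K[\Lambda]$. Let $\Sigma\subset\Z^p\times\Lambda$ be the monoid generated by
$\mathbb N^p$ and the $(a_j,u_j)$. By flatness
$A\otimes_{k[\mathbb N^p]}k[\Sigma]$ injects into $K[\Lambda]$, so it equals
this subring. Thus $\Gamma$ is locally smooth over the (possibly non-normal)
toric varieties $\Spec k[\Sigma]$.

Let $Y\to\Gamma$ be the functorial resolution. Locally it is pulled back from
an equivariant resolution of $\Spec k[\Sigma]$. The latter is a smooth toric
variety, so it has finitely many orbits. Lemma \ref{fibres}, applied over
$\overline{k(y)}$, gives $h(Y_y)\in\D_0$ for every $y\in\Gamma$.
\end{proof}

\subsection{Varieties with a dense orbit}

\begin{lemma}\label{slice}
Let $X\subset\PP(H)$ be a projective $G$-variety, and let $x\in X(k)$ be a
point not fixed by $G$. Then $x$ has an \'etale neighbourhood of the form
$Z\times X'$, where $Z$ is smooth of positive dimension and each component of
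$X'$ carries an action of a connected reductive group of complexity
$\kappa(X)$.
\end{lemma}

\begin{proof}
Let $H_x\subset H$ be the linear span of the orbit $Gx$. Suppose first that
$[G,G]$ acts non-trivially on $H_x$. Then there is a highest weight vector
$\sigma\in H^\vee$ which is non-zero on $H_x$ and whose line has a stabilizer
$P\ne G$. After translating $x$ we have $\sigma(x)\ne0$. Write $P=P_uL$ for
the Levi decomposition. The local structure theorem \cite{BLV},
\cite[\S4]{Ti} gives an $L$-stable closed subvariety $X'$ of
$X_\sigma=\{\sigma\ne0\}$ such that the action map
$P_u\times X'\to X_\sigma$ is an isomorphism. In particular
$k(X')^{B\cap L}=k(X)^B$.

Otherwise $H_x$ is a sum of characters, and they are not all equal because $x$
is not fixed. So there is a ratio $f$ of two $G$-eigenvectors of $H^\vee$,
both non-zero at $x$, whose character $\chi$ is non-trivial. Let $X_0$ be the
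open set where neither vanishes, and put $X'=\{f=f(x)\}\subset X_0$. Choose a
central cocharacter $\mu$ with $\chi\circ\mu\ne1$. The map
$\Gm\times X'\to X_0$, $(t,x')\mapsto\mu(t)x'$, is the pullback along $f$ of a
finite \'etale cover of $\Gm$. The group $G'=(\ker\chi)^\circ$ acts on $X'$,
and it does so with the same complexity because $B=(B\cap G')\mu(\Gm)$.
\end{proof}

\begin{lemma}\label{rational}
Let $Y$ be a smooth projective $G$-variety with $\kappa(Y)\le2$. Assume that
$Y$ has a dense orbit whose complement is a simple normal crossing divisor
$\Delta$. Then every component $F$ of $Y^T$ is a point, a curve or a rational
surface.
\end{lemma}

\begin{proof}
Let $T_1\subset T$ be a subtorus with centralizer $L$, and let $C$ be a
component of $Y^{T_1}$. We claim that $L$ acts on $C$ with complexity $\le2$.
Take a general cocharacter $\mu$ of $T_1$. The attracting set $C^+$ of $C$ is
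stable under the parabolic subgroup $P(\mu)$, and the limit map $C^+\to C$ is
equivariant for $P(\mu)\to L$. Vinberg's theorem, applied to $C^+$ and a Borel
subgroup of $P(\mu)$, proves the claim. For $T_1=T$ it gives $\dim F\le2$.

Suppose that $\dim F=2$. Let $\Delta_1,\dots,\Delta_p$ be the components of
$\Delta$ containing $F$, and let $\chi_j$ be the weight of $T$ on the normal
bundle of $\Delta_j$ along $F$. Take $T_1=(\bigcap\ker\chi_j)^\circ$, and let
$C$ be the component of $Y^{T_1}$ containing $F$. Then $C$ is transversal to
$\bigcap\Delta_j$ along $F$, so it meets the dense orbit. At a point $y$ of
that orbit $\mathfrak g\to T_yY$ is surjective. If $y\in C$, taking
$T_1$-invariants shows that $Ly$ is open in $C$. Hence $C$ is unirational.
Replace $L$ and $T$ by their quotients by $T_1$. The $\chi_j$ now have finite
common kernel in $T$.

Let $C'$ be the component of $C\cap\bigcap\Delta_j$ containing $F$, and let
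$N$ be its normal bundle in $C$. It is the sum of the normal line bundles of
the $\Delta_j$. It is also open in the exceptional divisor of the blow-up of
$C\times\PP^1$ along $C'\times\{0\}$, and the coordinate of $\PP^1$ is an
invariant function vanishing on that divisor. By Lemma \ref{lift}, $L$ acts on
$N$ with complexity $\le2$.

An $L$-orbit contains only finitely many $T$-fixed points. So a general
$L$-orbit has codimension $2$ in $Z=\overline{LF}$, and codimension $\ge2$ in
$N|_Z$. As $N|_Z$ has complexity $\le2$, a general $L$-orbit in $N|_Z$
contains a dense orbit of a Borel subgroup. Thus, for general $y\in F$ and
general $n\in N_y$, the dimension of the stabilizer $L_n$ is at least that of
a maximal unipotent subgroup of $L$.

On the other hand, $L_n$ is the common kernel of the characters by which $L_y$
acts on the $p$ normal lines. So it is normal in $L_y$, and it meets the
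maximal torus $T\subset L_y$ in a finite group. Therefore $L_n^\circ$ is
unipotent, and $TL_n^\circ$ is a Borel subgroup of $L$ fixing $y$. Only
finitely many Borel subgroups contain $T$, so one of them fixes all of $F$.

An orbit has at most one point fixed by a given Borel subgroup. Hence distinct
points of $F$ lie in distinct $L$-orbits, and $k(F)\cong k(Z)^L$. Both $Z$ and
$C$ have complexity $2$, so this field embeds in $k(C)$ by Lemma \ref{lift}.
The surface $F$ is thus unirational, and hence rational.
\end{proof}

\begin{proposition}\label{dense}
Let $X$ be a projective $G$-variety of positive dimension with
$\kappa(X)\le2$ and with a dense orbit. Then $X^G$ is finite, and there is a
resolution $Y\to X$ with $h(Y_x)\in\D_1$ for all $x\in X^G$.
\end{proposition}

\begin{proof}
By complete reducibility a fixed point has a $G$-stable affine neighbourhood.
This neighbourhood has a dense orbit, and hence only one closed orbit. So
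$X^G$ is finite.

Choose an equivariant resolution $Y$ as in Lemma \ref{rational} such that each
$Y_x$, $x\in X^G$, is supported on a union of components of $\Delta$. Then
$h(Y_x)$ lies in the thick subcategory generated by the motives of the
intersections $\Delta_J$ of components of $\Delta$. By \cite{BB}, $\Delta_J$
is stratified by affine space bundles over the components of $\Delta_J^T$. By
Lemma \ref{rational} these are points, curves or rational surfaces, and so
their motives lie in $\D_1$.
\end{proof}

\section{Motivic intersection complex}

\subsection{Definitions and first results}
The field $k$ is again arbitrary, and in this subsection $X$ is reduced and
equidimensional. We work with a pointwise strengthening of Wildeshaus's
definition, which has the advantage of being local.

\begin{definition}
A \emph{strict extension} on $X$ is a Chow motive $E$, isomorphic to the unit
on a dense open subset, such that $x^*E$ and $x^*E^\dagger$ lie in
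$\D_2^{<c(x)}$ for every point $x$ with $c(x)>0$.
\end{definition}

By (M4), the condition on $E^\dagger$ means that $x^!E\in\D_2^{>c(x)}$. If $X$
is smooth, then $1_X$ is a strict extension.

\begin{proposition}\label{rigid}
Let $E,E'$ be strict extensions on $X$, and let $U\subset X$ be dense and
open.
\begin{enumerate}[(i)]
\item The restriction $\Hom(E,E'[m])\to\Hom(E|_U,E'|_U[m])$ is bijective for
all $m$.
\item $E$ is self-dual, and $E|_U\cong1_U$ if $U$ is regular.
\item $E$ is a direct factor of every $M\in CHM(X)$ which is isomorphic to the
unit on a dense open subset.
\item $R(E)\cong IC_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By localization it suffices to prove that $\Hom(i^*E,i^!E'[m])=0$ for all
$m$ and all nowhere dense closed subsets $i:Z\to X$. Such a morphism vanishes
at the generic points of $Z$, by Lemma \ref{orth}(i). So it vanishes on a
dense open $Z^\circ\subset Z$, and it comes from the analogous group for
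$Z\smallsetminus Z^\circ$. That group is zero by Noetherian induction.

(ii) By (i), any two strict extensions are isomorphic. Apply this to $E$ and
$E^\dagger$, and to $E|_U$ and $1_U$.

(iii) Extend the generic isomorphisms to maps $E\to M\to E$, using (M2). By
(i) their composite is the identity.

(iv) If $c(x)>0$, the Frobenius weights of $H^*(x^!E)$ are $>c(x)$ and those
of $H^*(x^*E)$ are $<c(x)$. Apply Lemma \ref{nosupport} and Noetherian
induction.
\end{proof}

\begin{proposition}\label{local}
Strict extensions are preserved by smooth pullback and by finite birational
direct image. Moreover, $X$ has a strict extension as soon as $X_{\bar k}$, or
some \'etale cover of $X$, has one.
\end{proposition}

\begin{proof}
The first assertion follows from (M4) and \S\ref{ss:elem}. For pullbacks, note
that the codimension of a point is at least that of its image under a smooth
map.

Let $p:X'\to X$ be an \'etale surjection. We first check that a motive $E$ on
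$X$, not assumed constructible, is a strict extension if it is the unit on the
smooth locus and $p^*E$ is a strict extension. Stratify $X$ so that over each
stratum $i:Z\to X$ the map $p$ restricts to a finite \'etale map $q$. Then
$i^*E$ and $i^!E$ are direct factors of $q_*q^*i^*E$ and $q_*q^*i^!E$. So they
are constructible, of weights $\le0$ and $\ge0$ respectively. By localization
$E$ is a Chow motive. The conditions on stalks can be tested after a finite
field extension.

Now attach to each \'etale $X$-scheme the space of strict extensions on it,
equipped with a trivialization over the smooth locus. By (M5) and the previous
paragraph, this is an \'etale sheaf of spaces. By Proposition \ref{rigid}(i)
and (ii), each of its values is empty or contractible. Such a sheaf has a
global section as soon as it has one on a cover.

Finally, a strict extension on $X_{\bar k}$ descends, together with its
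generic trivialization, to a Chow motive on $X_{k'}$ for some finite extension
$k'/k$. This motive is a strict extension by \S\ref{ss:elem}, and
$X_{k'}\to X$ is an \'etale cover.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{criterion}
Let $X$ be a variety, and let $U_0$ be a dense open subset which has a strict
extension. Let $M\in CHM(X)$ be self-dual and isomorphic to the unit on a
dense open subset. Assume that
\[
x^*M\in\thick\bigl(\D_1,\D_2^{<c(x)}\bigr)\qquad
\text{for all }x\in X\smallsetminus U_0 .
\]
Then $X$ has a strict extension.
\end{proposition}

\begin{proof}
By Proposition \ref{rigid}, the strict extension on $U_0$ is the image of an
idempotent of $M|_{U_0}$, and it realizes to $IC_{U_0}$. It suffices to extend
this idempotent to $X$ in such a way that its image $E$ realizes to $IC_X$.
Indeed, $E$ and $E^\dagger$ are then direct factors of $M$ which realize to
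$IC_X$, and Lemma \ref{trunc}(i) applies to their stalks outside $U_0$.

We argue by Noetherian induction. Suppose that we have such an idempotent $e$
over an open set $U\supset U_0$. Let $x$ be a generic point of
$X\smallsetminus U$, and put $c=c(x)$. We pass to the limit over the open sets
$U'$ containing $U$ and $x$. We write $i$ for the inclusion of
$U'\smallsetminus U$, and we identify motives over $k(x)$ with their
spreadings to $U'\smallsetminus U$. By (M2) and (M3), the algebra
$\mathcal A=\varinjlim\End(M|_{U'})$ surjects onto $\End(M|_U)$, and the
kernel $I$ is the image of $\Hom(x^*M,x^!M)$.

\emph{Step 1: every element of $I$ is algebraic over $\Q$.}
The motive $x^*M$ has weights $\le0$. The motive $x^!M$ has weights $\ge0$,
and it lies in $\thick(\D_1,\D_2^{>c})$ by (M4). By (M1) there are maps
\[
A_0\to x^!M,\qquad x^*M\to N_0 ,
\]
the first with cone of weights $\ge1$ and the second with fibre of weights
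$\le-1$, where $A_0$ and $N_0$ are direct factors of finite sums of the
generators of the respective thick subcategories. Adding complements, on which
we take the maps to be zero, we may assume that $A_0$ and $N_0$ are such sums.
So they are sums of elementary motives. The summands of level $2$ have degree
$>c$ in $A_0$, and degree $<c$ in $N_0$.

Let $u:i_*A_0\to M$ and $v:M\to i_*N_0$ be the adjoint maps. By orthogonality
of weights, every map $x^*M\to x^!M$ factors through a map $N_0\to A_0$. Hence
\[
I=\{ubv\mid b\in\Hom(N_0,A_0)\}.
\]
By Lemma \ref{orth}(i), $b$ has no component between two summands of level
$2$. So $b$ factors through a finite sum $P$ of elementary motives of level
$\le1$. Every $f\in I$ can thus be written $f=f_2f_1$, with $f_1:M\to i_*P$
and $f_2:i_*P\to M$. By Lemma \ref{orth}(iii) there is a non-zero polynomial
$q$ with $q(f_1f_2)=0$. Then $fq(f)=0$.

\emph{Step 2: lifting $e$.}
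Let $\tilde e\in\mathcal A$ be any lift of $e$. Since
$\tilde e^2-\tilde e\in I$, the commutative algebra $\Q[\tilde e]$ is
finite-dimensional. It therefore contains an idempotent lifting $e$. Among all
idempotents of $\mathcal A$ lifting $e$, choose one, $e'$, of minimal rank on
$H^*(x^*M)$.

Then every $f\in e'Ie'$ acts nilpotently on $H^*(x^*M)$. Indeed, since $f$ is
algebraic, there is an idempotent $\varepsilon\in f\Q[f]$ such that
$f(1-\varepsilon)$ is nilpotent. Now $e'-\varepsilon$ is another idempotent
lifting $e$. By minimality $\varepsilon$ acts by zero.

\emph{Step 3: the realization.}
Put $\lambda=ve'u:A_0\to N_0$. For every $b:N_0\to A_0$ and $n\ge1$ we have
\[
(b\lambda)^{n+1}=bv\,(e'ubve')^n\,u .
\]
By Step 2, $b\lambda$ is nilpotent on $H^*(A_0)$, and so it has trace zero.
Lemma \ref{orth}(ii) shows that each component of $\lambda$ between summands
of equal degree vanishes on cohomology. The other components do so trivially.
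Thus $H^*(\lambda)=0$.

By Lemma \ref{pure}, the composite $x^!M\to x^*M\xrightarrow{e'}x^*M$ vanishes
on cohomology. In other words, if $E'$ is the image of $e'$, then
$x^!E'\to x^*E'$ vanishes on cohomology. By Lemma \ref{nosupport}, $E'$
realizes to the intersection complex on a sufficiently small $U'$. This
completes the induction.
\end{proof}

\begin{theorem}\label{thm:twostep}
A variety with a two-step resolution has a strict extension.
\end{theorem}

\begin{proof}
Let $Y\xrightarrow{g}\Gamma\xrightarrow{\tau}X$ be as in Definition
\ref{twostep}. Apply Proposition \ref{criterion} to $\Gamma$, its smooth
locus, and $g_*1_Y$. We get a strict extension $E$ on $\Gamma$, which is a
direct factor of $g_*1_Y$. By Lemma \ref{trunc}(ii), for every non-generic
point $y\in\Gamma$,
\begin{equation}\label{stalkG}
y^*E\in\D_1^{<c(y)},\qquad\text{and}\qquad
y^*E\in\D_0^{<c(y)}\ \text{ if }\delta(y)=2 .
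\end{equation}

The Chow motive $M=\tau_*E$ is self-dual, and it is the unit on a dense open
subset. We check the hypothesis of Proposition \ref{criterion} at each
non-generic $x\in X$. By proper base change, $x^*M$ is the direct image with
compact supports of $E|_{\Gamma_x}$. Let $y\in\Gamma_x$. Its closure in
$\Gamma_x$ has dimension $\delta(y)$, and $c(x)=c(y)+\delta(y)$.

By \eqref{stalkG} and (M3), this closure has a dense open subset $F$ on which
$E$ lies in the thick subcategory generated by motives $q_*1_Z\tw{-a}$. Here
$q:Z\to F$ is smooth and projective of some relative dimension $j$, and
\[
j+\delta(y)\le2,\qquad j+2a<c(y).
\]
The direct image with compact supports of such a motive is $h_c(Z)\tw{-a}$,
where $Z$ has dimension $j+\delta(y)$ over $k(x)$. If $\dim Z\le1$, this lies
in $\D_1$. If $\dim Z=2$, then
\[
2+2a=j+2a+\delta(y)<c(y)+\delta(y)=c(x),
\]
so it lies in $\thick(\D_1,\D_2^{<c(x)})$ by \eqref{hc}. By Noetherian
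induction $\Gamma_x$ is stratified by such sets $F$. Hence
$x^*M\in\thick(\D_1,\D_2^{<c(x)})$.
\end{proof}

\subsection{Actions of low complexity}\label{ss:proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
We show that $X$ has a strict extension. Properties (i)--(iii) then follow
from Proposition \ref{rigid}. By Proposition \ref{local} we may assume that
$k$ is algebraically closed, and that $X$ is a normal variety with an action
of low complexity. In case (b), apply Proposition \ref{torus} and Theorem
\ref{thm:twostep}.

In case (a) we use induction on $\dim X$, the case of a point being trivial.
By \cite{Su}, $X$ is covered by stable open subsets which embed equivariantly
in projective spaces. The question is local, so after taking closures we may
assume that $X$ is a projective $G$-variety, no longer necessarily normal. If
there is no dense orbit, apply Proposition \ref{nodense} and Theorem
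\ref{thm:twostep}.

Suppose that there is a dense orbit. By Lemma \ref{slice}, the induction
hypothesis and Proposition \ref{local}, the open set
$U_0=X\smallsetminus X^G$ has a strict extension. Let $\pi:Y\to X$ be the
resolution of Proposition \ref{dense}. Then Proposition \ref{criterion}
applies to $U_0$ and $M=\pi_*1_Y$.
\end{proof}

\section{Non-degenerate complete intersections}

\subsection{The Fourier transform}
Let $\mathbf D(Z)$ stand for either $DM(Z)$ or $D^b_c(Z_{\bar k},\Q_\ell)$.
Let $p:Z\times\A^1\to Z$ be the projection and $z$ the zero section. We call
the objects $p^*M$ \emph{constant}. They form a thick subcategory, and we let
$\mathbf E(Z)$ be the Verdier quotient of $\mathbf D(Z\times\A^1)$ by it.

\begin{lemma}\label{ff}
For $M,N\in\mathbf D(Z)$ there is an exact sequence
\[
0\to\Hom(M,N)\to\Hom_{\mathbf E(Z)}(z_*M,z_*N)\to\Hom(M,N(-1)[-1])\to0 .
\]
In particular $z_*:CHM(Z)\to\mathbf E(Z)$ is fully faithful.
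\end{lemma}

\begin{proof}
Let $C$ be the cone of $p^*N\to z_*N$. It is isomorphic to $z_*N$ in
$\mathbf E(Z)$. It is right orthogonal to the constant objects, because
$p_*C=0$. So the middle term equals $\Hom(M,z^!C)$.

There is a triangle $z^!p^*N\to N\to z^!C\to$, and $z^!p^*N=N\tw{-1}$. Its
first arrow is also the first arrow of the localization triangle
$z^!p^*N\to p_*p^*N\to p_*j_*j^*p^*N\to$, where $j$ is the inclusion of
$Z\times\Gm$. In the latter triangle, restriction to the section $1$ splits
the second arrow. So the first arrow is zero, which gives the sequence.
Finally, if $N$ has weight $0$, then $N(-1)[-1]$ has weight $1$.
\end{proof}

We return to the notation of \S\ref{ss:setup}. Define two maps on
$W\times V^\vee\times V\times\A^1$ by
\[
\alpha(w,\xi,v,t)=(w,\xi,t),\qquad \beta(w,\xi,v,t)=(w,v,t+\xi(v)).
\]
By base change, $\beta_!\alpha^*$ preserves constant objects. So it induces a
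functor $\Phi:\mathbf E(W\times V^\vee)\to\mathbf E(W\times V)$. This functor
commutes with $R$, and with restriction to open subsets of $W$.

Let $F=\bigoplus\widetilde{\cL}_i^{-1}\subset\widetilde W\times V^\vee$. It is
a subbundle of rank $r$, and its annihilator is
$F^\perp=\{(y,s)\mid s(y)=0\}\subset\widetilde W\times V$. Let
$\pi:F\to W\times V^\vee$ and $\pi':F^\perp\to W\times V$ be the proper maps
induced by $\rho$. Put
\[
M=\pi_*1_F,\qquad M'=\pi'_*1_{F^\perp}.
\]

\begin{lemma}\label{fourier}
The functor $\Phi$ is an equivalence, and $\Phi(z_*M)\cong z_*M'\tw{-r}$.
\end{lemma}

\begin{proof}
Define $\Phi'$ in the opposite direction, using $t-\xi(v)$. By base change,
$\Phi'\Phi$ is given by the correspondence
\[
(w,\xi,t)\longleftarrow(w,\xi,v,\xi',t)\longrightarrow(w,\xi',t'),\qquad
t'=t+(\xi-\xi')(v).
\]
Split it into the open part $\xi\ne\xi'$ and the closed part $\xi=\xi'$. The
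open part is an affine space bundle over
$\{(w,\xi,\xi',t,t')\mid\xi\ne\xi'\}$, which is a product with the $t'$-line.
So its contribution is constant. The closed part contributes the functor
$\tw{-\dim V}$. Hence $\Phi'\Phi\cong\tw{-\dim V}$ on the quotient category,
and likewise for $\Phi\Phi'$.

The object $\Phi(z_*M)$ is the direct image with compact supports of the unit
under the map $F\times V\to W\times V\times\A^1$,
$(y,\xi,v)\mapsto(\rho(y),v,\xi(v))$. Over the complement of $F^\perp$ in
$\widetilde W\times V$, the map $(y,\xi,v)\mapsto(y,v,\xi(v))$ is an affine
space bundle, so this part contributes a constant object. Over $F^\perp$ we
have a vector bundle of rank $r$ on which $\xi(v)=0$. It contributes
$z_*M'\tw{-r}$.
\end{proof}

\subsection{The universal family and its fibres}\label{ss:proofB}

\begin{proof}[Proof of Theorem \ref{thmB}]
The map $\pi$ is a resolution of its image $\cR$, and $\pi'$ is a resolution
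of $\cX$. Over an open subset of $W$ on which the $\cL_i$ are trivial, $\cR$
is isomorphic to
\[
\Spec_W\bigoplus_{n\in\mathbb N^r}\mathfrak a_1^{n_1}\cdots\mathfrak a_r^{n_r}.
\]
This construction commutes with \'etale base change. If $G$ acts with low
complexity on a component of $W'$ and preserves the $\mathfrak a_i$, then
$G\times\Gm^r$ acts on the spectrum of the corresponding Rees algebra. The
field of Borel invariants is unchanged, so this action has low complexity too.
By \S\ref{ss:proofA} and Proposition \ref{local}, $\cR$ has a strict extension
$IM_{\cR}$. It is the image of an idempotent $e\in\End(M)$.

Lemmas \ref{ff} and \ref{fourier} give an isomorphism of algebras
$\End(M)\cong\End(M')$, compatible with restriction to $W^\circ$. Let $E$ be
the image of the idempotent corresponding to $e$. It is a Chow motive on
$\cX$, equal to the unit over $W^\circ$, and
$\End(E)\cong\End(IM_{\cR})=\Q$. So $E$ is a motivic intersection complex.

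By construction $\Phi(z_*IC_{\cR})\cong z_*R(E)\tw{-r}$. The complex
$IC_{\cR}$ is a shifted perverse sheaf with only scalar endomorphisms. By
Lemma \ref{ff}, the endomorphism ring of $z_*IC_{\cR}$ in $\mathbf E$ is
therefore $\Q_\ell$. By the two lemmas, $\End(R(E))$ embeds in this ring. So
$R(E)$ is indecomposable, and $R(E)\cong IC_{\cX}$ by the decomposition
theorem.

\smallskip
(i) The fibre $F^\perp_s$ is smooth, and its part over $W^\circ$ is dense in
it. By proper base change $E_s$ is a direct factor of
$\rho_*1_{F^\perp_s}$, so it is a Chow motive. To compute its realization we
extend scalars and assume that $k=\Omega$ is algebraically closed.

By non-degeneracy, the maps $F^\perp|_{D_J}\to V$ are smooth along their
fibres over $s$. As $\pi'$ is proper, they are smooth over an open
neighbourhood of $W\times\{s\}$ in $W\times V$. We restrict to this
neighbourhood. The constant sheaf on $F^\perp|_D$ has a resolution by the
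constant sheaves on the $F^\perp|_{D_J}$, $J\neq\emptyset$. So the constant
sheaves on $F^\perp$ and on $F^\perp|_D$ are universally locally acyclic over
$V$. This property passes to proper direct images and to direct factors. It
therefore holds for $IC_{\cX}$, and for its restriction to $Z\times V$, where
$Z=W\smallsetminus W^\circ$.

On such complexes, restriction to the fibre over $s$, shifted by $[-\dim V]$,
is exact for the perverse $t$-structure. To see this, cut $V$ by one
hyperplane at a time. At each step the vanishing cycles are zero, so the
restriction equals the nearby cycles, and these are exact after a shift by
$[-1]$.

Put $n=\dim X_s$. It follows that $R(E_s)[n]$ is perverse, and that its
restriction to $Z$ lies in perverse degrees $<0$. So it has no non-zero direct
factor supported on $Z$. By the decomposition theorem,
$R(E_s)\cong IC_{X_s}$.

\smallskip
(ii) By (M2) and (M3), $\End(E_s)$ is a quotient of $\End(E)=\Q$.

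\smallskip
(iii) Choose a field $K$ with $k(V)\subset K\subset\Omega$ such that $K/k(V)$
is purely transcendental and $\Omega/K$ is algebraic. For an extension $K'$ of
$K$, let $E_{K'}$ be the pullback of $E$ to $W_{K'}$. Let $I_{K'}$ be the
ideal of its endomorphisms which vanish over $W^\circ$. Homotopy invariance
and the argument for (ii) give $I_K=0$.

If $K'/K$ is finite and Galois, the Galois group acts on the non-unital ring
$I_{K'}$, and the ring of invariants is $I_K=0$. Bergman and Isaacs \cite{BI}
proved that a $\Q$-algebra on which a finite group acts without non-zero
invariants is nilpotent. So $I_{K'}$ is nilpotent. By (M3), every element of
$I_{\bar K}$ is nilpotent. Finally $I_\Omega$ injects into $I_{\bar K}$, by
(M3) and (M5).
\end{proof}

\subsection{The limits of the two theorems}

\begin{proposition}\label{sharp}
Suppose that, for every affine cone $X\subset\A^5_{\mathbb C}$ over an
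irreducible hypersurface of $\PP^4$, there is a Chow motive on $X$ which is
the unit on a dense open subset and realizes to $IC_X$. Then every smooth
projective complex threefold satisfies the Lefschetz standard conjecture.
\end{proposition}

\begin{proof}
Let $S$ be such a threefold. A general projection maps $S$ birationally onto a
hypersurface of $\PP^4$. Let $X$ be the cone over this hypersurface, and let
$E$ be the given motive. The total space $Y$ of $\mathcal O_S(-1)$ gives a
resolution $\pi:Y\to X$. Let $U$ be the open set over which $\pi$ is an
isomorphism. By (M2) there is an endomorphism $f$ of $\pi_*1_Y$ which factors
through $E$ and is generically the identity. Since $\End(1_U)=\Q$, it is the
identity over $U$.

Let $q$ be the endomorphism of $h(Y)=h(S)$ induced by $1-f$. Since $X$ is a
cone of dimension four, $IH^4(X)=0$. So $q$ is the identity on $H^4(S)$. On
the other hand, $Y\to S$ has a section over a dense affine open $S^\circ$ with
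values in $\pi^{-1}(U)$. Hence the composite of $q$ with
$h(S)\to h(S^\circ)$ is zero. This means that the cycle $q$ is supported on
$S\times(S\smallsetminus S^\circ)$. Thus $q$ factors through $h(S')\tw{-1}$,
where $S'$ is a smooth projective surface, possibly disconnected.

We obtain an injection $a:H^4(S,\Q)\to H^2(S',\Q)$ induced by an algebraic
cycle. On each component of $S'$, let $\theta$ be the operator on $H^2$ which
is $1$ on an ample class and $-1$ on its orthogonal complement. It is
algebraic. The form $(\gamma,\gamma')\mapsto\gamma\cdot\theta\gamma'$ is a
polarization, so it is non-degenerate on the sub-Hodge structure $a(H^4(S))$.
Therefore ${}^ta\circ\theta\circ a:H^4(S)\to H^2(S)$ is an algebraic
isomorphism. Algebraic isomorphisms $H^{6-j}(S)\to H^j(S)$ always exist for
$j\le1$, and the conjecture follows \cite[\S2 and its appendix]{Kl}.
\end{proof}

\end{document}
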